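\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inter}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Sharp universality for few quadrics]{A Sharp Universality Theorem for Sets Defined by Few Quadrics and Their Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

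\begin{abstract}
We prove that every semialgebraic set of dimension $d\ge 1$ is a projection of a set defined by $d+2$ quadratic inequalities, whatever the number and degrees of the polynomials describing it. In general $d+1$ quadrics do not suffice. It follows that every compact convex semialgebraic subset of $\R^k$, $k\ge 2$, is a projection of the convex hull of a set defined by $k+1$ quadrics, and this number is also optimal. In particular, three quadrics produce every real algebraic curve, every polytope and every planar convex semialgebraic body. The construction encodes the given set in the spectral hypersurface of the quadrics.
\end{abstract}
\maketitle

\section{Introduction}

Let $S\subseteq\R^N$ be defined by $m$ quadratic inequalities $f_i\le 0$. When $m$ is fixed, such sets are in many respects simpler than general semialgebraic sets. Their Betti numbers grow polynomially in $N$ \cite{Bar97}, their emptiness can be decided in polynomial time \cite{Bar93,GP}, and their homology can be studied in the $m$-dimensional space of linear combinations of the $f_i$ \cite{AL}.

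In optimization one hopes that $\conv(S)$ is simple as well. For two strict inequalities, Y{\i}ld{\i}ran \cite{Yil} describes it by two \emph{aggregations}, that is, nonnegative combinations of the $f_i$. For three, Dey, Mu\~noz and Serrano \cite{DMS} and Blekherman, Dey and Sun \cite{BDS} obtain descriptions by aggregations when the quadrics have a positive definite linear combination (PDLC). Blekherman and Dunbar \cite{BD} relax PDLC by studying the \emph{spectral curve}, along which the combinations of the three quadrics are singular. They assume that the quadrics have no common real projective zero, and they ask what happens for a nonempty variety or for more inequalities.

We show that in this generality the convex hull can be arbitrarily complicated, and we find the exact number of quadrics at which this happens. Write $\pi:\R^k\times\R^N\to\R^k$ for the coordinate projection.

\begin{theorem}\label{thm:main}
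Let $d\ge1$, and let $Z\subseteq\R^k$ be a nonempty semialgebraic set of dimension at most $d$. There are $N$ and quadrics $f_1,\dots,f_{d+2}$ on $\R^k\times\R^N$ such that
\[Z=\pi(S),\qquad S=\{f_1\le0,\dots,f_{d+2}\le 0\}=\{f_1=\dots=f_{d+2}=0\}.\]
If $Z$ is compact, then $S$ can be chosen compact and without points at infinity.
\end{theorem}

The classical reduction to degree two introduces one equation for each multiplication, so the number of quadrics grows with the complexity of $Z$. Projections of sets defined by a \emph{fixed} number of quadrics were studied by Basu and Zell \cite{BZ} as a class of intermediate complexity. Theorem~\ref{thm:main} says that this class contains every semialgebraic set up to a given dimension. One may compare the Br\"ocker--Scheiderer theorem \cite[\S6.5]{BCR}, which bounds the number of inequalities defining a basic open set by the dimension but allows arbitrary degrees. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proj}.

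Our second result is that $d+2$ is optimal for every $d$. This remains so if Boolean combinations are allowed and only the convex hull is prescribed.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is a compact, strictly convex, semialgebraic body $C\subset\R^{d+1}$ with the following property. If $S$ is defined by a Boolean combination of sign conditions on $m$ quadrics and $\conv(\pi(S))=C$, then $m\ge d+2$. In particular, the $d$-dimensional set $\partial C$ is not a projection of a set defined by $d+1$ quadrics.
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. For convex hulls we obtain the following.

\begin{theorem}\label{thm:hull}
Let $m\ge 3$ and $k\ge2$.
\begin{enumerate}
\item[(i)] The convex hull of any compact semialgebraic set of dimension at most $m-2$ equals $\pi(\conv(S))$ for a compact set $S$ defined by $m$ quadratic inequalities.
\item[(ii)] Every compact convex semialgebraic set $C\subset\R^k$ equals $\pi(\conv(S))$ for a compact set $S$ defined by $k+1$ quadratic inequalities. The number $k+1$ cannot be lowered.
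\item[(iii)] If $\inter(C)\neq\emptyset$ in (ii), then $\inter(C)=\pi(\conv(S))$ for a bounded open set $S$ defined by $k+2$ strict quadratic inequalities.
\end{enumerate}
\end{theorem}

Thus any description valid for the convex hulls of all sets defined by three quadrics must, after projection, describe the convex hull of every compact real algebraic curve. Appending the redundant inequality $-1-|x|^2\le0$ enforces PDLC and makes the variety empty, so the same is true of four inequalities under both hypotheses. Part (iii) shows that the phenomenon also occurs for the open sets considered in \cite{BDS,DMS,Yil}. Theorem~\ref{thm:hull} is proved in Section~\ref{sec:proj}.

Section~\ref{sec:prelim} sets up notation and states the results we quote. Section~\ref{sec:results} explains the three main steps, and Section~\ref{sec:concl} gives conclusions. The proofs occupy Sections~\ref{sec:param}--\ref{sec:lower}.

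\section{Notation and Preliminaries}\label{sec:prelim}

A \emph{quadric} is a real polynomial of degree at most two. As in \cite{BD}, a set defined by quadratic inequalities has \emph{no points at infinity} if the homogenized system has no nonzero solution on the hyperplane at infinity.

A \emph{pencil} on a vector space $U$ is a linear map $\lambda\mapsto Q_\lambda$ from $V=\R^{d+2}$ to the symmetric bilinear forms on $U$. We write $Q_\lambda(x)=Q_\lambda(x,x)$. The space $\Sym^DV$ of symmetric tensors is spanned by the powers $\lambda^D=\lambda^{\otimes D}$. An expression that is a form of degree $D$ in $\lambda$ and linear in $v\in\R^r$ is therefore the value at $\lambda^D\otimes v$ of a unique linear map on $\Sym^DV\otimes\R^r$.

We use Euclidean coordinates $\lambda=(z,s)$ on $V$, with $s=(s_0,\dots,s_d)$, and also the coordinates
\[a=z-s_0,\qquad b=(s_1,\dots,s_d),\qquad c=z+s_0.\]
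Put $q=z^2-|s|^2=ac-|b|^2$. Let $\cK=\{z\ge|s|\}$ be the Lorentz cone and $\cN=\partial\cK\setminus\{0\}$. In the coordinates $(a,b,c)$, the set $\cN$ consists of the positive multiples of $(0,0,1)$ and of
\[\lambda_0(t)=(1,t,|t|^2),\qquad t\in\R^d.\]
For $y=(y_0,y')\in\R\times\R^d$ define
\[L_\lambda(y)=cy_0^2-2y_0\ip b{y'}+a|y'|^2,\qquad \eta(\lambda)=(a,b).\]
Then
\begin{equation}\label{eq:L}
L_\lambda(\eta(\lambda),y)=q(\lambda)y_0,\qquad L_{\lambda_0(t)}(y)=|y'-y_0t|^2,\qquad L_{(0,0,1)}(y)=y_0^2.
\end{equation}
In particular $L_\lambda\succeq0$ on $\cK$, and for every $y$ there is $\lambda\in\cN$ with $L_\lambda(y)=0$.

\subsection{Background}

We use standard semialgebraic geometry \cite{BCR}, resolution of singularities \cite{Hir}, and the next two results.

\begin{theorem}[Scherer and Hol \cite{SH}]\label{thm:SH}
If a symmetric polynomial matrix $M$ is positive definite on the unit sphere, then $M=R^\top R$ on the sphere for some rectangular polynomial matrix $R$.
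\end{theorem}

Suppose in addition that the entries of $M(\lambda)$ are forms of the same even degree. Then, for all large $j$, we have $|\lambda|^{2j}M=R^\top R$ identically, with $R$ homogeneous. Indeed, averaging over $\pm\lambda$ removes the cross terms between the even and odd parts of $R$. Tensor the odd part with $\lambda$ and homogenize with powers of $|\lambda|^2$. Tensoring with $\lambda$ again increases $j$.

\begin{theorem}[Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU}]\label{thm:gon}
Let $W\subset\PP^{d+1}$ be a smooth complex hypersurface of degree $\Delta\ge d+2$. If an irreducible projective variety $Y$ of dimension $d$ maps onto both $W$ and $\PP^d$, then the map to $\PP^d$ has degree at least $\Delta-d$.
\end{theorem}

This combines \cite[Theorem A]{BDELU}, which gives $\operatorname{cov.gon}(W)\ge\Delta-d$ for the covering gonality, with the inequalities $\operatorname{cov.gon}(W)\le\operatorname{cov.gon}(Y)\le\deg(Y\to\PP^d)$ from \cite[\S1, \S3]{BDELU}.

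\section{Main Results}\label{sec:results}

The following example, which is the equality case of the Cauchy--Schwarz inequality, shows how few quadrics can impose many equations.

\begin{example}\label{ex:moment}
Put $x_0=1$ and consider
\[\sum_{j=0}^{n-1}x_j^2=y_0^2,\qquad \sum_{j=0}^{n-1}x_jx_{j+1}=y_0y_1,\qquad\sum_{j=0}^{n-1}x_{j+1}^2=y_1^2.\]
The combination with weights $(t^2,-2t,1)$ reads $\sum_j(x_{j+1}-tx_j)^2=(y_1-ty_0)^2$. Given a solution, choose $t=y_1/y_0$ to see that $x_j=t^j$. So these three quadrics project onto the moment curve of degree $n$.
\end{example}

Here the weights move along a conic in the spectral curve, and the resulting curve is rational. To reach arbitrary sets we deform this conic, or its analogue $\cN$, into a hypersurface that carries the algebraic functions we need.

\subsection{Spectral Parametrizations}

The first step expresses a semialgebraic set through eigenvectors.

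\begin{definition}\label{def:param}
A \emph{spectral parametrization} of $Z\subseteq\R^k$ over $\R^d$ consists of a symmetric $r\times r$ matrix $\Theta(t)$ and vectors $p_0(t),\dots,p_k(t)$, all polynomial in $t\in\R^d$, compact sets $T_0\subset\inter(T)\subset T\subset\R^d$, and a continuous unit vector $u(t)$ on $T$, such that:
\begin{enumerate}
\item[(i)] For $t\in T$, the largest eigenvalue $\theta(t)$ of $\Theta(t)$ is simple, with eigenvector $u(t)$.
\item[(ii)] With $\varphi_i=\ip{p_i}u$, the map $(\varphi_1/\varphi_0,\dots,\varphi_k/\varphi_0)$ sends each of $T_0\cap\{\varphi_0\ne0\}$ and $T\cap\{\varphi_0\ne0\}$ onto $Z$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:param}
Let $d\ge1$. Every nonempty semialgebraic set $Z$ of dimension at most $d$ has a spectral parametrization over $\R^d$. If $Z$ is compact, we can arrange that $\varphi_0$ has no zero on $T$.
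\end{proposition}

The proof adapts Scheiderer's theorem on totally real divisors \cite{Sch}, together with the trace form method for realizing totally real elements as eigenvalues of symmetric matrices (see \cite{Kra}).

\subsection{Selecting an Eigenvector with $d+2$ Quadrics}

The second step is the core of the paper. For $\lambda\in V$ and $t\in T$ put
\[x(\lambda,t,\alpha,\beta)=\lambda^D\otimes(\alpha u(t),\beta u(t))\in U:=\Sym^DV\otimes\R^{2r}.\]

\begin{proposition}\label{prop:pencil}
Let $\Theta,T_0,T,u$ be as in Definition~\ref{def:param}(i). For arbitrarily large $D$ there are quadratic forms $f_1,\dots,f_{d+2}$ on $U$ and a map $\lambda:T\to V$ with $\eta(\lambda(t))=(1,t)$, such that $X=\{x\in U\mid f_i(x)\le0\text{ for all }i\}$ has the following properties.
\begin{enumerate}
\item[(a)] Every $f_i$ vanishes on $X$.
\item[(b)] Every nonzero point of $X$ equals $x(\lambda(t),t,\alpha,\beta)$ with $t\in T$ and $\alpha\ne0$.
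\item[(c)] Every $t\in T_0$ occurs in (b).
\item[(d)] There are an open set $\cU\supseteq X\setminus\{0\}$ and a constant $M$ such that, for $\sigma\ge 0$, every $x\in\cU$ with $\max_if_i(x)\le\sigma^2$ lies within distance $M\sigma$ of some $x(\lambda(t),t,\alpha,\beta)$ with $t\in T$.
\end{enumerate}
\end{proposition}

Definite pencils with a prescribed polynomial kernel vector were constructed by Kummer \cite{Kum} and by Kummer and Netzer \cite{KN}. The pencil needed here has no definite member. It is a perturbation of a definite pencil minus one copy of $L$. For $d=1$ its member at the center of $\cK$ has at most two negative eigenvalues, like the non-definite representations in \cite{BD}. As in Example~\ref{ex:moment}, each point $x$ is tested against an aggregation that depends on $x$.

\subsection{Bounds on the Number of Needed Quadrics}

The third step is a stronger form of Theorem~\ref{thm:lower} that is suited to induction.

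\begin{proposition}\label{prop:lower}
For $d\ge1$ there is a compact, strictly convex, semialgebraic body $C\subset\R^{d+1}$ with the following property. Let $f=(f_1,\dots,f_m)$ be quadrics on $\R^N$, let $K\subseteq\R^m$ be semialgebraic and closed under positive scaling, and let $S=f^{-1}(K)$. Let $\pi$ be any affine map with $\pi(S)\subseteq C$, and put $g=\dim(\pi(S)\cap\partial C)$. If $g\ge1$, then $m\ge g+1$. If $g=d$, then $m\ge d+2$.
\end{proposition}

The boundary of $C$ is a generic hypersurface of large degree. With $d+1$ quadrics, Lagrange multipliers would relate it to $\PP^d$ by a correspondence of bounded degree, which Theorem~\ref{thm:gon} forbids.

\section{Conclusions}\label{sec:concl}

Up to projection, $m\ge3$ quadrics produce all semialgebraic sets of dimension $m-2$ and all convex semialgebraic bodies of dimension $m-1$, and neither dimension can be increased. Simple descriptions of convex hulls must therefore rest on hypotheses other than the number of inequalities.

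Our proof gives no bound on the number $N$ of auxiliary variables. The determinants of our pencils have a repeated factor, so it remains to understand which sets arise when the spectral hypersurface is smooth. Finally, the least number of quadrics that produces \emph{all} semialgebraic subsets of $\R^k$, $k\ge 2$, is $k+1$ or $k+2$ by our results. We do not know which.

\section{Spectral Parametrizations}\label{sec:param}

In this section a \emph{model} is a smooth, geometrically irreducible, projective variety $W$ over $\R$ of dimension $d$, together with rational functions $\psi_0,\dots,\psi_k$ that are regular at every real point. Its \emph{image} is the image of $W(\R)\cap\{\psi_0\neq0\}$ under $(\psi_1/\psi_0,\dots,\psi_k/\psi_0)$.

\begin{lemma}\label{lem:models}
A semialgebraic set $Z\subseteq\R^k$ of dimension at most $d$ is a finite union of images of models. If $Z$ is compact, we can arrange that $\psi_0$ has no real zero on any of them.
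\end{lemma}

\begin{proof}
Write $Z$ as a finite union of sets $\{g_0=0,\ g_1>0,\dots,g_l>0\}$. Each is the projection of the real algebraic set $\{g_0=0,\ y_i^2g_i=1\text{ for }i\ge 1\}$, which has the same dimension. If $Z$ is compact, write it instead as a finite union of sets $\{g_1\ge0,\dots,g_l\ge0\}$ \cite[Theorem 2.7.2]{BCR} and use the compact algebraic sets $\{y_i^2=g_i\}$.

Let $A\subseteq\R^j$ be an irreducible component of one of these real algebraic sets, and let $W$ be a resolution of its projective closure. The resolution is an isomorphism over a dense Zariski open subset of the affine part. Hence the image of $W(\R)$ contains all of $A$ except an algebraic subset of smaller dimension, which we treat by induction. As $W$ is smooth and irreducible with a real point, it is geometrically irreducible, and the real points of any dense Zariski open subset are dense in $W(\R)$. So $W(\R)$ maps into the Euclidean closure of $A$ in $\PP^j(\R)$. This closure meets $\R^j$ in $A$, and it equals $A$ if $A$ is compact.

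Take $\psi_i=x_0x_i/(x_0^2+\dots+x_j^2)$ in homogeneous coordinates. If $\dim W<d$, replace $W$ by its product with a projective space.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $W$ be a model and $w\in W(\R)$. There are an affine open subset $W^\circ\ni w$ and a finite real morphism $\phi:W^\circ\to\mathbb A^d$ whose fiber over $0$ is reduced, contains $w$, and consists of real points.
\end{lemma}

\begin{proof}
Embed $W$ in projective space. By Bertini's theorem, general real linear forms $\sigma_1,\dots,\sigma_{d-1}$ vanishing at $w$ cut out a smooth, geometrically irreducible curve $\Gamma$. Let $g$ be its genus. The real points of its Jacobian form a compact group, whose identity component $J$ is a torus of dimension $g$. For $x$ in the component of $\Gamma(\R)$ containing $w$, the class $[x-w]$ lies in $J$.

Choose disjoint open arcs $I_1,I_2$ in this component, avoiding $w$. Each arc is Zariski dense in $\Gamma$, so the map $(x_1,\dots,x_g)\mapsto\sum[x_i-w]$ is a local diffeomorphism to $J$ at some tuple of distinct points of that arc. Thus the sums over $g$ distinct points of either arc contain a nonempty open subset of $J$. Since $J$ is a compact connected group, the sums over $l$ points of $I_2$ fill $J$ for all large $l$. Those over $l$ distinct points are then dense. Adding $g$ points of $I_1$, we find that every element of $J$ is a sum over $l+g$ distinct real points other than $w$.

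For $j$ large and sufficiently divisible, the class of $\mathcal O_\Gamma(j)$ minus $(j\deg\Gamma)w$ lies in $J$. Taking $l+g=j\deg\Gamma-1$, we obtain a real section of $\mathcal O_\Gamma(j)$ whose zeros are simple, real, and include $w$. For large $j$ it is the restriction of a form $\sigma_d$ of degree $j$. Choose a real linear form $\sigma_0$ vanishing at none of these zeros. Then $\sigma_0,\dots,\sigma_d$ have no common zero on $W(\C)$, so the homogeneous coordinate ring of $W$ is finite over $\R[\sigma_0,\dots,\sigma_d]$. Take $W^\circ=\{\sigma_0\ne0\}$ and $\phi=(\sigma_1/\sigma_0,\dots,\sigma_{d-1}/\sigma_0,\sigma_d/\sigma_0^j)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $W$ be a model and $w\in W(\R)$. There are a local diffeomorphism $\omega:(\R^d,0)\to(W(\R),w)$, a symmetric polynomial matrix $\Theta(\tau)$ and polynomial vectors $p_i(\tau)$ such that the following holds near $\tau=0$. The largest eigenvalue of $\Theta$ is simple, with a continuous unit eigenvector $u$, and $\ip{p_i}u=\kappa\cdot(\psi_i\circ\omega)$ for a positive function $\kappa$ independent of $i$.
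\end{lemma}

\begin{proof}
Let $w_1=w,w_2,\dots,w_l$ be the fiber in Lemma~\ref{lem:fiber}. The map $\phi$ is \'etale at these points. So for real $t$ near $0$, the complex fiber over $t$ consists of $l$ real points $w_j(t)$, depending analytically on $t$.

Let $O$ be the local ring of $\mathbb A^d$ at $0$, and let $A$ be the ring of rational functions on $W$ regular at all the $w_j$. Then $A$ is a finite $O$-module with $A/(t)A=\R^l$. Choose $e=(e_1,\dots,e_l)\in A^l$ with $e_i(w_j)=\delta_{ij}$. By Nakayama's lemma the $e_i$ generate $A$. The fiber is real, so $\psi_i\in A$, and we can write $\psi_i=\ip{c_i}e$ with $c_i\in O^l$.

Let $E(t)$ be the matrix with columns $e(w_j(t))$, and put
\[M=EE^\top,\qquad M_1=E\operatorname{diag}\big(e_1(w_1(t)),\dots,e_1(w_l(t))\big)E^\top.\]
The entries of $M$ and $M_1$ are traces of elements of $A$, so they lie in $O$. Since $M(0)=I$, we have $M^{-1}=M'/g^2$, where $g$ is a polynomial with $g(0)\neq0$ and $M'$ is a polynomial matrix that is positive definite near $0$. For small $\eps>0$, Theorem~\ref{thm:SH} applies to $M'(\eps s')$ on the sphere $s_0^2+|s'|^2=1$. Parametrize this sphere stereographically, so that
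\[t=\eps s'=\frac{2\eps\tau}{1+|\tau|^2}.\]
This is a local diffeomorphism at $0$. In the variable $\tau$ we obtain $M^{-1}=R^\top R$, with $R(\tau)$ rational and regular at $0$.

The columns of $RE$ are orthonormal, because $E^\top M^{-1}E=I$. Hence $\Theta=RM_1R^\top$ has these columns as eigenvectors, with eigenvalues $e_1(w_j(t))$, and its other eigenvalues are zero. At $\tau=0$ its spectrum is $1,0,\dots,0$. Near $0$ the largest eigenvalue is therefore simple, with unit eigenvector $u=Re(\omega)$, where $\omega=w_1(t)$. Moreover $e(\omega)=MR^\top u$, so $\psi_i(\omega)=\ip{RMc_i}u$. Multiply $\Theta$ and the vectors $p_i=RMc_i$ by a common denominator that is positive at $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Apply Lemma~\ref{lem:local} at every real point of every model from Lemma~\ref{lem:models}, each time on a small closed ball centered at $0$. By compactness there are finitely many such balls $B_j$, with data $\Theta_j,p_{ij}$, such that the images of the concentric balls of half the radius cover all real points of the models.

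Since $d\ge1$, we can translate the variables so that the $B_j$ are disjoint. Let $T$ be their union and $T_0$ the union of the smaller balls. By the Weierstrass theorem there are polynomials $\kappa_j$ close to a large constant on $B_j$ and close to $0$ on the other balls. Put $\Theta=\bigoplus_j(\Theta_j+\kappa_jI)$ and $p_i=(p_{ij})_j$. On $B_j$, the top eigenvector of $\Theta$ is that of $\Theta_j$, extended by zeros. Both conditions of Definition~\ref{def:param} follow, as does the assertion for compact $Z$.
\end{proof}

\section{Selecting an Eigenvector with $d+2$ Quadrics}\label{sec:pencil}

We need three lemmas. The first is a variant of Bessmertny\u{\i}'s product polarization theorem \cite[Theorem 4.1]{Bes}.

\begin{lemma}\label{lem:polar}
Let $\Phi(\lambda,\mu)$ be an $l\times l$ matrix of forms of bidegree $(D+1,D)$ such that $\Phi(\lambda,\lambda)$ is symmetric. There is a pencil $K$ on $\Sym^DV\otimes\R^l$ with
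\[K_\lambda(\lambda^D\otimes v,\mu^D\otimes v')=v^\top\Phi(\lambda,\mu)v'.\]
\end{lemma}

\begin{proof}
The matrices $\Phi$ arising from pencils form the span of
\[\lambda_i(M\lambda^\alpha\mu^\beta+M^\top\lambda^\beta\mu^\alpha),\]
where $M$ is a constant matrix and $\alpha,\beta$ are multi-indices of size $D$. Work modulo this span. If $\beta_j>0$, then
\[M\lambda^{\alpha+e_i}\mu^\beta\equiv-M^\top\lambda^{\beta+e_i}\mu^\alpha\equiv M\lambda^{\alpha+e_j}\mu^{\beta+e_i-e_j}.\]
So a factor $\lambda_i\mu_j$ can be exchanged for $\lambda_j\mu_i$. Consequently the class of $M\lambda^\gamma\mu^\beta$ depends only on $M$ and $\gamma+\beta$. By the first congruence it vanishes when $M$ is symmetric. Collecting the terms of $\Phi$ according to $\gamma+\beta$ produces the coefficients of $\Phi(\lambda,\lambda)$, so $\Phi\equiv0$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $n\ge1$. There are forms $\rho$ of degree $n-1$ and $P_n$ of degree $n$, both positive on $\cK\setminus\{0\}$, and a pencil $F$ on $\Sym^nV$ such that, with $P=q\rho$,
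\[F_\lambda(\lambda^n,\mu^n)=P(\lambda)P_n(\mu).\]
Moreover $F_\lambda\succ0$ on $\inter(\cK)$, and $F_\lambda\succeq0$ with kernel $\R\lambda^n$ for $\lambda\in\cN$.
\end{lemma}

\begin{proof}
Let $\gamma=2\cos(\pi/(n+2))$, the largest adjacency eigenvalue of the path on $n+1$ vertices. On $\bigoplus_{j=0}^n(\R^{d+1})^{\otimes j}$ define
\[F_\lambda(x)=\gamma z\sum_{j=0}^n|x_j|^2-2\sum_{j=0}^{n-1}\ip{s\otimes x_j}{x_{j+1}}.\]
Then
\[F_\lambda(x)\ge\gamma z|x|^2-2|s|\sum_j|x_j||x_{j+1}|\ge\gamma(z-|s|)|x|^2.\]
If $\lambda\in\cN$ and $F_\lambda(x)=0$, then $(|x_j|)_j$ is a multiple of the Perron vector of the path. So $x_0=0$ forces $x=0$, and the kernel has dimension at most one.

Put $P_{-1}=0$, $P_0=1$ and $P_{j+1}=\gamma zP_j-|s|^2P_{j-1}$. This is the Chebyshev recursion, so
\[P_j=\prod_{i=1}^j\Big(\gamma z-2|s|\cos\frac{i\pi}{j+1}\Big).\]
The first and last factors of $P=P_{n+1}$ multiply to $\gamma^2q$. Its other factors, and all factors of $P_n$, are positive on $\cK\setminus\{0\}$.

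Let $v(\lambda)=(P_{n-j}s^{\otimes j})_{j=0}^n$. For $j\ge1$, the $j$th component of $F_\lambda v(\lambda)$ is
\[(\gamma zP_{n-j}-P_{n-j+1}-|s|^2P_{n-j-1})s^{\otimes j}=0,\]
and the zeroth component is $P$. Hence $F_\lambda(v(\lambda),v(\mu))=P(\lambda)P_n(\mu)$. Since $P_{n-j}$ has leading term $(\gamma z)^{n-j}$ in $z$, the entries of $v$ span all forms of degree $n$. The linear map $\lambda^n\mapsto v(\lambda)$ is therefore injective on $\Sym^nV$. Pull $F$ back along it.
\end{proof}

Fix $\Theta,T_0,T,u$ and any $n\ge\max(1,\deg\Theta)$. Put
\[\Theta(\lambda)=a^{n+1}\Theta(b/a),\qquad\widehat\Theta(\lambda)=\Theta(\lambda)\oplus\Theta(\lambda).\]
For $t\in T$ let $u^-(t)=(u(t),0)$ and $u^+(t)=(0,u(t))$. These vectors span the top eigenspace $E(t)$ of $\widehat\Theta(\lambda)$ whenever $\eta(\lambda)=(1,t)$. Let $\cN_T\subset\cN$ consist of the positive multiples of $\lambda_0(t)$ with $t\in\inter(T)$.

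\begin{lemma}\label{lem:sign}
There are vectors of forms $g_0,\dots,g_l:V\to\R^{2r}$ of a common degree $h$ such that
\[\Sigma=\sum_{j=1}^lg_jg_j^\top-g_0g_0^\top\]
commutes with $\widehat\Theta$ at every point of $V$ and has the following properties as a quadratic form.
\begin{enumerate}
\item[(i)] $\Sigma(\lambda)\succ0$ for $\lambda\in\cN\setminus\cN_T$.
\item[(ii)] $\Sigma(\lambda_0(t))$ is positive definite on $u^-(t)^\perp$ for $t\in T$.
\item[(iii)] $\Sigma(\lambda_0(t))$ is negative on $u^-(t)$ for $t\in T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the sphere $\mathbb S=\cN\cap\{z=1\}$ choose a continuous function $\chi\ge0$ with compact support in $\cN_T$, equal to $1$ where $b/a\in T_0$. With $u=u(b/a)$, the $r\times r$ matrix $\Sigma_c=I-2\chi uu^\top$ and the vector $g_c=\sqrt{2\chi}\,u$ are continuous on $\mathbb S$, and $\Sigma_c+g_cg_c^\top=I$.

Consider the compact set of pairs $(\lambda,\xi)$ with $\lambda\in\mathbb S$ and $\xi$ an eigenvalue of $\Theta(\lambda)$. Let $\phi(\lambda,\xi)$ be $1-2\chi(\lambda)$ if $\xi$ is the largest eigenvalue, and $1$ otherwise. This function is continuous, because the largest eigenvalue is simple on the support of $\chi$. Also $\Sigma_c=\phi(\lambda,\Theta(\lambda))$. Approximate $\phi$ and $g_c$ uniformly by polynomials $\tilde\phi$ and $g$, and put $\Sigma_1=\tilde\phi(\lambda,\Theta(\lambda))$. For close enough approximations, $\|\Sigma_1-\Sigma_c\|<1$ and $\Sigma_1+gg^\top\succ0$ on $\mathbb S$.

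Homogenize $g$ and $\Sigma_1$ with $z$, to degrees $h$ and $2h$ for a large $h$. Put $g_0=(g,0)$ and
\[\Sigma=(\Sigma_1\oplus z^{2h}I)+Cq^2|\lambda|^{2h-4}I.\]
This matrix commutes with $\widehat\Theta$ and satisfies (i)--(iii). The matrix $\Sigma+g_0g_0^\top$ is positive definite at the nonzero real zeros of $q$. For large $C$ it is therefore positive definite on the whole unit sphere of $V$. By the homogeneous form of Theorem~\ref{thm:SH}, $|\lambda|^{2i}(\Sigma+g_0g_0^\top)=\sum_{j\ge1}g_jg_j^\top$ for some even $i$. Replace $\Sigma$, $g_0$, $h$ by $|\lambda|^{2i}\Sigma$, $|\lambda|^ig_0$, $h+i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pencil}]
\emph{Step 1: the pencil.} Let $D=n+h$, which is as large as we wish. Define linear maps $Y_j:U\to\R^{d+1}$ by
\[Y_j(\lambda^D\otimes v)=\rho(\lambda)\ip{g_j(\lambda)}v\,\eta(\lambda),\qquad 0\le j\le l.\]
Regard $U$ as a subspace of $\Sym^nV\otimes(V^{\otimes h}\otimes\R^{2r})$. For $\delta>0$ put
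\[B_\lambda(x)=\delta(F_\lambda\otimes I)(x)+\sum_{j=1}^lL_\lambda(Y_jx),\qquad Q^0_\lambda(x)=B_\lambda(x)-L_\lambda(Y_0x).\]
A symmetric tensor with a tensor factor $\lambda$ is a multiple of $\lambda^D$. So Lemma~\ref{lem:chain} and \eqref{eq:L} give
\begin{equation}\label{eq:B}
B_\lambda\succ0\ \text{ on }\inter(\cK),\qquad B_\lambda\succeq0\text{ with kernel }\lambda^D\otimes\R^{2r}\ \text{ on }\cN.
\end{equation}
They also give $Q^0_\lambda(\lambda^D\otimes v,\mu^D\otimes v')=P(\lambda)\,v^\top G(\lambda,\mu)v'$, where
\[G(\lambda,\mu)=\delta P_n(\mu)\ip\lambda\mu^hI+\rho(\mu)a(\mu)\Big(\sum_{j=1}^lg_j(\lambda)g_j(\mu)^\top-g_0(\lambda)g_0(\mu)^\top\Big)\]
has bidegree $(h,D)$. The symmetric matrix
\[G(\lambda):=G(\lambda,\lambda)=\delta P_n|\lambda|^{2h}I+\rho a\Sigma\]
commutes with $\widehat\Theta(\lambda)$. It inherits properties (i) and (ii) of Lemma~\ref{lem:sign}, since $a\ge0$ on $\cN$. Fix $\delta$ so small that it also has property (iii).

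Because the two matrices commute, Lemma~\ref{lem:polar} applies to $\Phi=\widehat\Theta(\lambda)G(\lambda,\mu)$. Let $K$ be the resulting pencil, and put
\[Q^\eps=Q^0-\eps K,\qquad H_\eps=PI-\eps\widehat\Theta.\]
Then
\begin{equation}\label{eq:key}
Q^\eps_\lambda(\lambda^D\otimes v,\mu^D\otimes v')=\ip{H_\eps(\lambda)v}{G(\lambda,\mu)v'}.
\end{equation}
If $H_\eps(\lambda)v=0$, then $\lambda^D\otimes v$ lies in the kernel of $Q^\eps_\lambda$. Differentiate the identity $Q^\eps_\lambda(\lambda^D\otimes v)=\ip{H_\eps(\lambda)v}{G(\lambda)v}$ with respect to $\lambda$ in a direction $\mu\in V$, keeping $v$ fixed. This yields
\begin{equation}\label{eq:diff}
Q^\eps_\mu(\lambda^D\otimes v)=\ip{\partial_\mu H_\eps(\lambda)v}{G(\lambda)v}\qquad\text{whenever }H_\eps(\lambda)v=0.
\end{equation}

Choose a basis $\lambda^{(1)},\dots,\lambda^{(d+2)}$ of $V$ whose open positive cone $\Lambda$ contains $\cK\setminus\{0\}$. Put $f_i=Q^\eps_{\lambda^{(i)}}$, and let $X_\eps$ be the set where all $f_i\le0$. For $\lambda\in\Lambda$, the form $Q^\eps_\lambda$ is an aggregation with strictly positive weights. Therefore
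\begin{equation}\label{eq:tight}
x\in X_\eps,\quad\lambda\in\Lambda,\quad Q^\eps_\lambda(x)\ge0\quad\Longrightarrow\quad Q^\eps_\mu(x)=0\text{ for all }\mu\in V.
\end{equation}

\emph{Step 2: locating the solutions.} Let $\cU$ be the open cone of those $x$ for which $Y_0x$ is a nonzero multiple of $(1,t)$ with $t\in\inter(T)$. We claim that $X_0\setminus\{0\}\subseteq\cU$.

Let $0\ne x\in X_0$. Then $Y_0x\neq0$, since otherwise $Q^0_\lambda(x)=B_\lambda(x)>0$ on $\inter(\cK)$. Choose $\lambda\in\cN$ with $L_\lambda(Y_0x)=0$, so that $Q^0_\lambda(x)=B_\lambda(x)\ge0$. By \eqref{eq:tight}, all $Q^0_\mu(x)$ vanish, and \eqref{eq:B} gives $x=\lambda^D\otimes v$. As $\nabla P=\rho\nabla q\ne0$ at $\lambda$, formula \eqref{eq:diff} gives $\ip v{G(\lambda)v}=0$. Property (i) forces $\lambda\in\cN_T$. Since $Y_0x$ is a multiple of $\eta(\lambda)$, the claim follows.

By compactness of the unit sphere of $U$, we also have $X_\eps\setminus\{0\}\subseteq\cU$ for all small $\eps$.

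\emph{Step 3: the separating aggregation.} The function $\zeta\mapsto P(1,t,|t|^2+\zeta)$, in the coordinates $(a,b,c)$, vanishes at $0$ with derivative $\rho(\lambda_0(t))>0$. For small $\eps>0$, the implicit function theorem gives points
\[\lambda(t)=(1,t,|t|^2+O(\eps))\in\Lambda\qquad\text{with}\qquad P(\lambda(t))=\eps\theta(t),\]
uniformly for $t\in T$. At $\lambda=\lambda(t)$ we have $H_\eps=\eps(\theta I-\widehat\Theta)$. This matrix is positive semidefinite with kernel $E(t)$.

Let $x\in\cU$, with $Y_0x\in\R(1,t)$, and put $\lambda=\lambda(t)$. Decompose
\[x=\lambda^D\otimes(v+v^\perp)+w,\qquad v\in E(t),\quad v^\perp\perp E(t),\quad w\perp\lambda^D\otimes\R^{2r}.\]
In the following three estimates, $\eps$ is small and the constants $\kappa,C>0$ do not depend on $t$, $x$ or $\eps$.

First, $Y_0w\in\R(1,t)$, because $\eta(\lambda)=(1,t)$. Hence $Q^0_{\lambda_0(t)}(w)=B_{\lambda_0(t)}(w)$. The projection of $w$ to the kernel of $B_{\lambda_0(t)}$ has norm $O(\eps)|w|$, and $Q^\eps_\lambda-Q^0_{\lambda_0(t)}=O(\eps)$. By \eqref{eq:B} and compactness of $T$,
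\[Q^\eps_\lambda(w)\ge\kappa|w|^2.\]
Second, $G(\lambda)$ and $\theta I-\widehat\Theta$ commute and preserve $E(t)$ and $E(t)^\perp$. Both are uniformly positive definite on $E(t)^\perp$, the former by property (ii). So \eqref{eq:key} gives
\[Q^\eps_\lambda(\lambda^D\otimes(v+v^\perp))\ge\kappa\eps|v^\perp|^2.\]
Third, \eqref{eq:key} extended linearly in its second argument gives
\[|Q^\eps_\lambda(\lambda^D\otimes(v+v^\perp),w)|\le C\eps|v^\perp||w|.\]
For small $\eps$ the mixed term is absorbed by the other two, and we obtain
\begin{equation}\label{eq:coercive}
Q^\eps_{\lambda(t)}(x)\ge\tfrac\kappa2\big(\eps|v^\perp|^2+|w|^2\big).
\end{equation}

\emph{Step 4: the solution set.} Fix a small $\eps>0$ and put $X=X_\eps$. By properties (ii) and (iii), we may assume that $G(\lambda(t))$ is positive on $u^+(t)$ for $t\in T$ and negative on $u^-(t)$ for $t\in T_0$. We may also assume that $\partial P/\partial c>0$ at every $\lambda(t)$.

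The weights of the aggregations $\lambda(t)$ are bounded, so \eqref{eq:coercive} proves (d). Together with Step 2 and \eqref{eq:tight}, it proves (a) and shows that every nonzero $x\in X$ equals $\lambda(t)^D\otimes v$ with $t\in T$ and $v\in E(t)$.

It remains to decide which of these vectors lie in $X$. Near $\lambda(t)$ let $\theta(\lambda)$ be the largest eigenvalue of $\Theta(\lambda)$. It is simple, so the compression of $\partial_\mu\widehat\Theta$ to $E(t)$ is $(\partial_\mu\theta)I$. Since $G(\lambda(t))$ preserves $E(t)$, formula \eqref{eq:diff} becomes
\[Q^\eps_\mu(\lambda(t)^D\otimes v)=\partial_\mu(P-\eps\theta)\cdot\ip v{G(\lambda(t))v}.\]
The gradient of $P-\eps\theta$ is nonzero, because $\theta$ does not depend on $c$. So $\lambda(t)^D\otimes v\in X$ if and only if $\ip v{G(\lambda(t))v}=0$. A nonzero solution $v$ is not a multiple of $u^+(t)$, which proves (b). For $t\in T_0$ the form is indefinite on $E(t)$, so a nonzero solution exists. This proves (c).
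\end{proof}

\section{Projections and Convex Hulls}\label{sec:proj}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a spectral parametrization of $Z$ from Proposition~\ref{prop:param}, and apply Proposition~\ref{prop:pencil} with $D\ge\max_i\deg p_i$. Define linear functionals on $U$ by
\[\ell_i(\lambda^D\otimes(v_1,v_2))=a^D\ip{p_i(b/a)}{v_1},\qquad 0\le i\le k,\]
and put $\ell=(\ell_1,\dots,\ell_k)$. Then
\begin{equation}\label{eq:read}
\ell_i\big(x(\lambda(t),t,\alpha,\beta)\big)=\alpha\varphi_i(t).
\end{equation}
Let $S_0=X\cap\{\ell_0=1\}$. By (b), (c) and Definition~\ref{def:param}(ii), we have $\ell(S_0)=Z$. If $Z$ is compact, then $\ell_0$ has no zero on $X\setminus\{0\}$. In that case $S_0$ is compact and has no points at infinity.

To obtain a coordinate projection, add variables $y\in\R^k$ and replace $f_i$ by $f_i+|y|^2$. By (a), the solution set in $\{\ell_0=1\}\times\R^k$ is $S=S_0\times\{0\}$, whether we impose inequalities or equations, and no points at infinity are created. The affine map $(x,y)\mapsto\ell(x)+y$ is surjective, so it equals $\pi$ in suitable affine coordinates.
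\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
Projection commutes with taking convex hulls, so (i) follows from Theorem~\ref{thm:main}. For (ii), apply (i) to $\partial C$, which has dimension at most $k-1$ and convex hull $C$. Optimality is Theorem~\ref{thm:lower}.

For (iii), assume $0\in\inter(C)$, and take $X,f_i,\ell_0,\ell$ as above for $Z=\partial C$ and $d=k-1$. For a small $\sigma_0>0$, consider the $k+2$ homogeneous inequalities on $U\times\R$
\[f_i(x)<\sigma^2\quad(1\le i\le k+1),\qquad\sigma\big(\sigma-\sigma_0\ell_0(x)\big)<0.\]
The last one forces $\ell_0(x)\ne0$. After scaling to $\ell_0(x)=1$, it says that $0<\sigma<\sigma_0$. As $\sigma_0\to0$, the directions $x/|x|$ of solutions accumulate only in $X\setminus\{0\}\subseteq\cU\cap\{\ell_0\neq0\}$. So for small $\sigma_0$ the scaled solutions are bounded and have $x\in\cU$. By (d) and \eqref{eq:read}, $\ell(x)$ is then within distance $O(\sigma)$ of $\partial C$. Hence $\ell(x)\in(1+M'\sigma)C$ for a constant $M'>0$.

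Let $S$ be the solution set in the affine chart $\ell_0(x)+2M'\sigma=1$. It consists of the scaled solutions divided by $1+2M'\sigma$. So $S$ is bounded and open, and $\ell(S)\subseteq\inter(C)$. Taking $x\in S_0$ shows that $\ell(S)$ contains $(1+2M'\sigma)^{-1}\partial C$ for all $0<\sigma<\sigma_0$. Therefore $\conv(\ell(S))=\inter(C)$. In particular $\ell$ is surjective on the chart, so it is a coordinate projection in suitable coordinates.
\end{proof}

\section{Bounds on the Number of Needed Quadrics}\label{sec:lower}

Put $k=d+1$. Pairings in this section are complex bilinear. A subspace $\cL\subseteq\C^{k+1}\times\C^{k+1}$ is \emph{isotropic} if $\ip\xi{p'}=\ip{\xi'}p$ for all $(p,\xi),(p',\xi')\in\cL$. Let $W=\{F=0\}\subset\PP^k$ be a smooth hypersurface. We call $[p]\in W$ a \emph{contact point} of $\cL$ if $(p,r\nabla F(p))\in\cL$ for some $r\ne0$.

\begin{lemma}\label{lem:contact}
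Let $\nu=\binom{k+2}2+1$. For a generic form $F$ of degree $\Delta\ge2\nu-1$, every isotropic subspace has fewer than $\nu$ contact points.
\end{lemma}

\begin{proof}
It suffices to treat maximal isotropic subspaces. These have dimension $k+1$ and form a variety of dimension $\nu-1$. Given such an $\cL$, consider the pairs $([p],[\xi])\in\PP^k\times\PP^k$ represented by $(p,\xi)\in\cL$ with $\ip\xi p=0$. By Euler's identity, every contact point gives such a pair.

These pairs form a set of dimension at most $k-1$. This is clear if $\ip\xi p$ does not vanish identically on $\cL$. If it does, then polarization and isotropy give $\ip\xi{p'}=0$ for all $(p,\xi),(p',\xi')\in\cL$. So $\cL\subseteq A\times A^\perp$ for a subspace $A$, and $\PP(A)\times\PP(A^\perp)$ has dimension at most $k-1$.

For a fixed pair, $\nabla F(p)\in\C\xi$ imposes $k$ linear conditions on $F$. At $\nu$ distinct points these conditions are independent, since forms of degree at least $2\nu-1$ interpolate values and first derivatives there. The forms admitting $\nu$ contact points with some $\cL$ thus have codimension at least $\nu k-\nu(k-1)-(\nu-1)=1$.
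\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix an even $\Delta\ge2\nu+d$. Choose a real form $F$ close to $(x_1^2+\dots+x_k^2)^{\Delta/2}-x_0^\Delta$ such that $W$ is smooth and the conclusion of Lemma~\ref{lem:contact} holds. Then $W(\R)$ is $C^2$-close to the unit sphere, so it bounds a strictly convex body $C$.

We argue by induction on $m$, assuming $g\ge1$. Write $\hat x=(1,x)$, let $\hat\pi$ be the homogenization of $\pi$, and let $Q_\lambda$ be the symmetric matrix of $f_\lambda=\sum\lambda_if_i$.

Let $x\in S$ with $p=\pi(x)\in\partial C$. The affine function $x'\mapsto\ip{\nabla F(\hat p)}{\hat\pi\hat x'}$ attains an extremum on $S$ at $x$, with value $0$. It is nonconstant, because $C$ is strictly convex and $\pi(S)$ contains other points. Near $x$, the set $S$ contains the common zeros of all $f_\mu$ with $\mu\perp f(x)$. The Lagrange multiplier rule gives a unit vector $\lambda\perp f(x)$ such that $\nabla f_\lambda(x)$ is a multiple, possibly zero, of the gradient of our affine function. In particular $m\ge1$. Both functions vanish at $x$, so
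\begin{equation}\label{eq:KKT}
Q_\lambda\hat x=r\,\hat\pi^\top\nabla F(\hat p)\qquad\text{for some }r\in\R.
\end{equation}
By semialgebraic choice, we can take $x,\lambda,r$ to be Nash functions of $p$ on a connected $g$-dimensional Nash manifold $\Gamma\subseteq\partial C$. Shrink $\Gamma$ so that the matrix $Q_{\lambda(p)}$ has constant rank, the map $p\mapsto\lambda(p)$ has constant rank $e\le m-1$, and $r$ is either nowhere zero or identically zero.

\emph{Case 1: $r$ is nowhere zero.} For $\lambda\in\C^m$ put
\[\cL_\lambda=\{(\hat\pi y,\xi)\mid y\in\C^{N+1},\ Q_\lambda y=\hat\pi^\top\xi\}.\]
This subspace is isotropic because $Q_\lambda$ is symmetric. By \eqref{eq:KKT}, $p$ is a contact point of $\cL_{\lambda(p)}$. So $p\mapsto\lambda(p)$ has finite fibers, and $g=e\le m-1$.

\emph{Case 2: $r$ is identically zero.} Fix $p\in\Gamma$, put $\lambda=\lambda(p)$, and let $A=\{x'\mid Q_\lambda\hat x'=0\}$. Along any smooth curve in $\Gamma$ through $p$, a vector $y\in\ker Q_\lambda$ extends to a smooth family of kernel vectors, since the rank is constant. Differentiating and pairing with $y$ gives $y^\top Q_\mu y=0$, where $\mu$ is the velocity of $\lambda$. These velocities and $\lambda$ span a space of dimension $e+1$. So $f(A)$ lies in a linear subspace of dimension $m-e-1$.

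Thus $S\cap A$ is a set of the same kind as $S$, defined by $m-e-1$ quadrics on $A$. Its image contains the fiber of the map $\lambda$ through $p$, which has dimension $g-e$. If $g>e$, induction gives $m-e-1\ge g-e+1$, that is, $m\ge g+2$. Otherwise $g=e\le m-1$.

This proves $m\ge g+1$. Now suppose that $g=d$ and $m=d+1$. In both cases $e=d$, so $\lambda(\Gamma)$ is open in the unit sphere of $\R^{d+1}$. In Case 2, $f$ then vanishes on $A$, so $A\subseteq S$. Since $C$ is bounded, $\pi$ is constant on $A$, and hence $\hat\pi(\ker Q_\lambda)$ is the line spanned by $\hat p$.

Define a constructible set $I\subseteq\PP^d\times W$ as follows. In Case 1, it consists of the pairs $([\lambda],[p])$ such that $[p]$ is a contact point of $\cL_\lambda$. In Case 2, it consists of the pairs with $\hat\pi(\ker Q_\lambda)=\C p$. In both cases the fibers of $I$ over $\PP^d$ have fewer than $\nu$ points, and $I$ contains the graph $\{([\lambda(p)],[\hat p])\mid p\in\Gamma\}$.

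The Zariski closure $Y$ of this graph is irreducible of dimension $d$, and it maps onto both factors. A dense open subset of $Y$ lies in $I$. So $Y\to\PP^d$ has degree less than $\nu\le\Delta-d$, contradicting Theorem~\ref{thm:gon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $C$ from Proposition~\ref{prop:lower}. A Boolean combination of sign conditions has the form $f(x)\in K$, with $K$ semialgebraic and closed under positive scaling. Every point of $\partial C$ is extreme, so $\conv(\pi(S))=C$ implies $\partial C\subseteq\pi(S)\subseteq C$. Thus $g=d$, and $m\ge d+2$.
\end{proof}

\end{document}
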